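# The critical catastrophe with localized control rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** The neutrons of a critical reactor diffuse, multiply and are absorbed, and the randomness of these events drives them to cluster and eventually to die out. The known exact results on preventing this concern idealized rules that act throughout the core, whereas control rods occupy a small part of it. We consider all non-anticipating controls confined to a given region, in a box of dimension at most three that may be heterogeneous and may leak. For a general quadratic measure of the fluctuations we determine the exact optimum: no control does better at any neutron density, and a feedback rule attains it as the density grows. In a homogeneous reactor, the mixing time that governs clustering is replaced by the inverse fundamental frequency of a plate clamped on the rods. This time is comparable to $R^2/D$, where $R$ is the largest distance to a rod and $D$ is the diffusion coefficient, however thin the rods are. In one dimension we obtain the sharp constant.

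## 1. Introduction

Random births and deaths govern populations as different as bacteria, plankton and the neutrons of a fission chain [1, 2]. When the two balance, the mean population is constant but its variance grows. A population of $N$ individuals then dies out over a time $\tau_E=N/\sigma^2$, where $\sigma^2$ is the variance produced per individual and per unit time. In reactor physics this is called the critical catastrophe [3]. If the individuals also diffuse, they form clusters, because offspring are born next to their parents [4–7].

De Mulatier, Dumonteil, Rosso and Zoia [8] studied how population control affects these clusters in a reflecting box. Following [4, 5], they compensated each birth by removing a neutron chosen at random in the whole core. They computed the pair correlation function and found that clustering is quenched when the mixing time $\tau_D$ of the box is small compared with $\tau_E$. They left open the effects of leakage and of the localization of real control rods.

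Later work has added delayed neutrons, with and without control [9, 10], and has examined clustering in Monte Carlo calculations, including those with absorbing boundaries [11, 12]. Clustering has been measured [13], and thermal feedback distributed over the core has been treated by field theory [14]. Wherever these studies include feedback, its law is prescribed. Bonnet, Mancusi and Zoia [10] again point to the need for spatially dependent control. To our knowledge, the best performance of localized rods has not been determined.

Several of our tools come from control theory. Quadratic control of the heat equation is classical [15, 16], as are the limit of vanishing control cost [17], duality through an adapted adjoint process [18], and the use of disturbances to parametrize feedback [19]. Localized control of extended systems is studied in [20, 21], for dynamics with additive noise or none. Bounds that hold for every feedback law are known for well-mixed chemical systems [22].

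In this work we optimize over all controls confined to the rods. The lower bound is proved for the particle system itself, without a Gaussian approximation or a closure. Section 2 describes the model and Section 3 states the findings. Section 4 contains the derivations, and Section 5 concludes. One-dimensional domains are solved in the Appendix.

## 2. A prototype model of reactor with control rods

The core is a box $V\subset\mathbb R^d$, $d\le3$, and each face either reflects or absorbs neutrons. Neutrons move as Brownian motions with generator $D\Delta$. At a bounded rate $\lambda(x)$, a neutron is replaced by $i$ descendants with probability $q_i(x)$, where $i$ is bounded. Put
$$v=\lambda\sum_i(i-1)q_i,\qquad \sigma^2=\lambda\sum_i(i-1)^2q_i,\qquad H=-D\Delta-v .$$
We assume that $v$ is Lipschitz and that $\sigma^2$ is bounded away from zero. The reactor is critical: the lowest eigenvalue of $H$ is zero. Its positive eigenfunction $\rho$ is normalized to have spatial average one.

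We call the reactor *homogeneous* if $V$ is a reflecting cube, $v=0$ and $\sigma^2$ is constant. This is the medium of [8], where $\sigma^2$ is written $\lambda\nu_2$. In this case $\rho=1$.

The rods occupy a nonempty open set $\omega\subset V$. A *control* is a rule that adds or removes neutrons at points of $\omega$. It may be nonlinear or random, have memory, and use the positions of all neutrons, but it may not anticipate the future. The nominal absorption of the rods is included in $v$. Inserting a rod removes further neutrons, and withdrawing it gives back some that would have been captured.

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(V)$. Let $X=\operatorname{Dom}H$, with its graph norm, and set
$$\mathcal D=\{f\in X: f=0\text{ on }\omega\},\qquad \mathcal D_2=\mathcal D\cap\operatorname{Dom}H^2 .$$
Reflection across the faces and elliptic regularity give $X\subset C(\bar V)$ and $\operatorname{Dom}H^2\subset C^2(\bar V)$. In particular, finite measures belong to the dual space $X'$.

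Let $n_t(f)$ be the sum of $f$ over the neutrons present at time $t$, and let $N_t=n_t(1)$. Actions inside $\omega$ do not change $n_t(f)$ when $f\in\mathcal D_2$. For such $f$, Itô's formula shows that
$$M_t(f)=n_t(f)-n_0(f)+\int_0^tn_s(Hf)\,ds \tag{1}$$
is a martingale with predictable quadratic variation $\int_0^t n_s(\sigma^2f^2+2D|\nabla f|^2)\,ds$. We take this property as the formal definition of a control.

A control is *admissible at density $\bar n$* if $\mathbb E\,n_t(dx)=\bar n\rho(x)\,dx$ for all $t$ and $\sup_t\mathbb E N_t^2<\infty$. The mean population is then $N=\bar n|V|$, and
$$\mathbb E\,d\langle M(e),M(f)\rangle_t=\bar n\,W(e,f)\,dt,\qquad W(e,f)=\int_V\rho\,(\sigma^2ef+2D\nabla e\cdot\nabla f). \tag{2}$$
Since $H\rho=0$, the fluctuation $y_t=n_t-\bar n\rho$ also satisfies (1).

## 3. Physical observables and main findings

The normalized and centered pair correlation function $g$ determines the variance of every detector $\varphi$:
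$$\frac{\mathbb E\,y_t(\varphi)^2}{\bar n}=\int\rho\varphi^2+\bar n\iint\rho(x)\rho(x')\,g(x,x',t)\,\varphi(x)\varphi(x')\,dx\,dx' .$$
The first term is Poisson noise and the second measures clustering. For a continuous nonnegative quadratic form $Q$ on $X'$, define the cost
$$J(Q)=\liminf_{T\to\infty}\frac1{\bar nT}\int_0^T\mathbb E\,Q(y_t)\,dt .$$
One example is $Q(y)=\sum_a y(\varphi_a)^2$, for finitely many detectors in $X$. Another is
$$Q_\ell(y)=\|(1-\ell^2\Delta)^{-1}y\|^2 ,$$
for which $J(Q_\ell)/N$ is the mean square relative fluctuation of the density at resolution $\ell$.

The optimum is expressed through a deterministic problem. Fix a Lipschitz function $\kappa$ that is positive in $\omega$ and zero elsewhere, and put $K=H+\kappa$. For $\xi\in X'$, let
$$\pi_Q(\xi)=\inf_u\int_0^\infty Q(z(t))\,dt,\qquad z'=-Kz+u,\quad z(0)=\xi, \tag{3}$$
where $u$ ranges over $C_c^\infty((0,\infty)\times\omega)$. This is the least cost of removing a single disturbance $\xi$. We shall see that it does not depend on $\kappa$.

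Write $We\in X'$ for the functional $W(e,\cdot)$. Take a complete $W$-orthonormal system $(e_k)$ in $\mathcal D_2$, and define
$$J_*(Q)=\sum_k\pi_Q(We_k). \tag{4}$$

**Theorem 1.** *The quantity $J_*(Q)$ is finite, and the following hold.*

*(a) At every density, every admissible control satisfies $J(Q)\ge J_*(Q)$.*

*(b) Given $\varepsilon>0$, at every sufficiently large density some admissible control satisfies $\limsup_{t\to\infty}\mathbb E\,Q(y_t)/\bar n\le J_*(Q)+\varepsilon$.*

Part (a) holds even for small populations, whose fluctuations are far from Gaussian. Part (b) shows that the bound cannot be raised uniformly in the density.

For the rest of this section the reactor is homogeneous. We also assume that the rods are *regular*, meaning that $\mathcal D_2$ is dense in $\mathcal D$ for the norm of $X$. By translation and mollification, this holds whenever the region formed by the rods and their mirror images has Lipschitz boundary.

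A convenient single measure of clustering is the largest variance-to-mean ratio,
$$\mathcal F=\sup_{\varphi\in X,\ \|\varphi\|=1}\ \limsup_{T\to\infty}\frac1{\bar nT}\int_0^T\mathbb E\,y_t(\varphi)^2\,dt .$$
For the uniform rule of [8], the correlation function found there gives
$$\mathcal F=1+\frac{\sigma^2\tau_D}{2+\sigma^2\tau_D/(N-1)},$$
where $1/\tau_D$ is the first nonzero eigenvalue of $H$. This is close to $\sigma^2\tau_D/2$ when $1\ll\sigma^2\tau_D\ll N$. With rods, the relevant time is
$$\tau_\omega=\sup_{f\in\mathcal D\setminus\{0\}}\frac{\|f\|}{\|Hf\|}.$$
Its inverse is the fundamental frequency of a plate with operator $D^2\Delta^2$, clamped on the rods.

**Theorem 2.** *Every admissible control satisfies $\mathcal F\ge\frac12\sigma^2\tau_\omega$. Given $\varepsilon>0$, at every sufficiently large density some admissible control satisfies $\mathcal F\le2\sigma^2\tau_\omega+3+\varepsilon$. Moreover, if $R=\max_{x\in\bar V}\operatorname{dist}(x,\omega)>0$, then*
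$$c\,R^2/D\le\tau_\omega\le C\,R^2/D ,$$
*with positive constants that depend only on $d$.*

Thus the size of the reactor is replaced by the largest distance to a rod, and the thickness of the rods affects only a bounded factor.

Feedback is essential for this. Consider the *passive* rule, which absorbs at rate $\kappa(x)$ and emits with the constant intensity $\bar n\kappa(x)$. At every density, its stationary pair correlation function is
$$g(x,x')=\frac{\sigma^2}{2\bar n}\,K^{-1}(x,x'), \tag{5}$$
as shown in Section 4.4. Let the rods shrink to finitely many points in dimension two or three. Points have zero capacity, so the lowest eigenvalue of $K$ tends to zero whatever the strength of $\kappa$. The passive value of $\mathcal F$ therefore diverges, while $\tau_\omega$ stays bounded.

In one dimension, let $\omega$ be a finite union of intervals. An *inner gap* lies between two rods, and an *end gap* lies between a rod and a wall. We denote the length of a gap by $b$.

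**Theorem 3.** *For $d=1$ there are numbers $p_\ell$ such that*
$$\sigma^2p_\ell\le J_*(Q_\ell)\le\sigma^2p_\ell+1+\frac{|V|}{4\ell},$$
*and, as $\ell\downarrow0$,*
$$p_\ell\ \uparrow\ \frac1D\Big[c_+\sum_{\text{end gaps}}b^2+\frac{c_++c_-}4\sum_{\text{inner gaps}}b^2\Big].$$
*The universal constants $c_+\approx0.160$ and $c_-\approx0.068$ are given by the series (A.3).*

The term $1+|V|/4\ell$ bounds the Poisson noise. For $m$ thin rods, minimizing over the gap lengths gives the clustering part of the mean square relative fluctuation as
$$\frac{\pi^2}{2/c_++4(m-1)/(c_++c_-)}\,\frac{\tau_D}{\tau_E}\ \approx\ \frac{\pi^2}{12.5+17.6\,(m-1)}\,\frac{\tau_D}{\tau_E}.$$
The uniform rule of [8] gives $(\pi^2/12)\,\tau_D/\tau_E$ when $\tau_D\ll\tau_E$. At high density, a single well-operated central rod therefore does slightly better than that rule.

Strongly absorbing passive rods replace $c_+$ and $c_-$ by $1/4$ and $1/12$, at every density. Hence, apart from Poisson noise, the condition $\tau_D\ll m\,\tau_E$ is necessary and sufficient for $m$ thin rods to be able to quench clustering in one dimension.

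## 4. The optimal pair correlation function

The operator $K$ is self-adjoint on $X$. It is strictly positive, because the null vector $\rho$ of $H$ does not vanish on $\omega$. Denote its eigenvalues by $\mu_k$ and its orthonormal eigenfunctions by $\varphi_k$. The semigroup $S_t=e^{-tK}$ decays exponentially on $X$, $L^2$ and $X'$. Constants $c$ below do not depend on $\bar n$ or $t$.

### 4.1 The dual problem

Call $Q$ *coercive* if $Q^{1/2}$ is an equivalent norm on $X'$. Its dual form $Q^*$ on $X$ then satisfies
$$Q(y)\ge2y(F)-Q^*(F). \tag{6}$$
Let $\mathcal T$ be the set of finite sums $f(t)=\sum_ja_j(t)\psi_j$, with $a_j\in C_c^1([0,\infty))$ and $\psi_j\in\mathcal D_2$.

**Lemma 1.** *For coercive $Q$,*
$$\pi_Q(\xi)=\sup_{f\in\mathcal T}\Big\{2\xi(f(0))-\int_0^\infty Q^*(-f'+Hf)\,dt\Big\}. \tag{7}$$
*Let $\pi(\xi)$ denote (3) with $Q=\|\cdot\|^2$ and $\xi\in L^2$. Then (7) holds for $\pi$, with $f$ ranging over $\mathcal T_0=H^1(\mathbb R_+;L^2)\cap L^2(\mathbb R_+;\mathcal D)$. In this case, minimizing sequences $z$ converge in $L^2(\mathbb R_+;L^2)$ to $-f'+Hf$, where $f$ is the maximizer.*

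*Proof.* The solutions of (3) form an affine subspace of the Hilbert space $L^2(\mathbb R_+;X')$, normed by $Q$. The number $\pi_Q(\xi)$ is the squared distance from this subspace to the origin. By the projection theorem, it equals the supremum of
$$2\int (S_t\xi)(F(t))\,dt-\int Q^*(F)\,dt$$
over those $F\in L^2(\mathbb R_+;X)$ that annihilate all solutions with zero initial value.

Given $F$, put $f(t)=\int_t^\infty S_{s-t}F(s)\,ds$, so that $-f'+Kf=F$. Expanding in the $\varphi_k$ and using Plancherel's theorem shows that $f'$ and $Kf$ lie in $L^2(\mathbb R_+;X)$. Every solution of (3) satisfies
$$\int z(t)(F(t))\,dt=\xi(f(0))+\int\langle u,f\rangle\,dt .$$
The annihilation condition therefore says exactly that $f$ vanishes on $\omega$. In that case $Kf=Hf$, and $f\in H^1(\mathbb R_+;X)\cap L^2(\mathbb R_+;\mathcal D_2)$.

The set $\mathcal T$ is dense in this space: mollify and truncate in time, then project on finite-dimensional subspaces of $\mathcal D_2$. This proves (7). The same argument, with $L^2$ in place of $X$ and $X'$, gives the remaining statements. ∎

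For general $Q$, put $Q^\varepsilon=Q+\varepsilon\|\cdot\|_{X'}^2$. This form is coercive and $\pi_Q=\inf_\varepsilon\pi_{Q^\varepsilon}$. In particular, $\pi_Q$ does not depend on $\kappa$.

We shall need a second expression for $J_*$. Put
$$W_\kappa(e,f)=W(e,f)+2\int\kappa\rho\,ef ,$$
and let $\mathcal N$ be the completion of $X$ for this scalar product. The map $e\mapsto\pi_Q(W_\kappa e)$ is a bounded nonnegative quadratic form on $\mathcal N$. By (7), it vanishes on the orthogonal complement of $\mathcal D_2$. Also $W_\kappa e=We$ for $e\in\mathcal D_2$. Hence $J_*$ is the trace of this form:
$$J_*(Q)=\sum_k\pi_Q(W_\kappa e_k)\quad\text{for every orthonormal basis }(e_k)\text{ of }\mathcal N . \tag{8}$$

The trace is finite even with $u=0$. Indeed, $W_\kappa(f,f)\le c\langle f,Kf\rangle$ and $Q(y)\le c\sum_j\mu_j^{-2}y(\varphi_j)^2$, so
$$\sum_k\int_0^\infty Q(S_tW_\kappa e_k)\,dt\le c\sum_j\mu_j^{-2}\int_0^\infty W_\kappa(S_t\varphi_j,S_t\varphi_j)\,dt\le c\sum_j\mu_j^{-2}. \tag{9}$$
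The last series converges because $d\le3$.

### 4.2 The bound for all controls

We prove Theorem 1(a) by testing $y_t$ against a random function built from the past noise outside the rods.

Assume first that $Q$ is coercive. Take finitely many of the $e_k\in\mathcal D_2$ in (4). Choose $f_k\in\mathcal T$, all vanishing for $t\ge t_0$, and set $F_k=-f_k'+Hf_k$. For $T>t_0$, put $T'=T-t_0$ and
$$Z_t=\sum_k\int_0^{t\wedge T'}f_k(t-s)\,dM_s(e_k),\qquad \Xi_t=\sum_k\int_0^{t\wedge T'}F_k(t-s)\,dM_s(e_k).$$
The process $Z$ is adapted, takes values in a finite-dimensional subspace of $\mathcal D_2$, and satisfies $Z_0=Z_T=0$. By (1) and the product rule,
$$d\big(y_t(Z_t)\big)=-y_t(\Xi_t)\,dt+\mathbf 1_{t\le T'}\sum_kd\big[M(f_k(0)),M(e_k)\big]_t+d(\text{local martingale}).$$
The components of $y$ and $Z$ involved here have square-integrable suprema on $[0,T]$. By the Burkholder–Davis–Gundy inequality, the local martingale is therefore a martingale. Taking expectations and using (2) gives
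$$\mathbb E\int_0^Ty_t(\Xi_t)\,dt=\bar nT'\sum_kW(e_k,f_k(0)).$$
Since the $e_k$ are $W$-orthonormal, the Itô isometry gives
$$\mathbb E\int_0^TQ^*(\Xi_t)\,dt=\bar nT'\sum_k\int_0^\infty Q^*(F_k)\,dt .$$
Neither right-hand side depends on the control. Inequality (6) now yields
$$\frac1{\bar nT}\int_0^T\mathbb E\,Q(y_t)\,dt\ \ge\ \frac{T'}T\sum_k\Big\{2W(e_k,f_k(0))-\int_0^\infty Q^*(F_k)\,dt\Big\}.$$
Let $T\to\infty$, optimize each $f_k$ by Lemma 1, and let the number of terms grow. This gives $J(Q)\ge J_*(Q)$.

For general $Q$, admissibility makes $B=\sup_t\mathbb E\|y_t\|^2_{X'}/\bar n$ finite. Hence
$$J(Q)+\varepsilon B\ge J(Q^\varepsilon)\ge J_*(Q^\varepsilon)\ge J_*(Q),$$
and we let $\varepsilon\to0$. ∎

A control that maintains a different stationary mean profile obeys the same bound, with that profile used in $W$ and in the centering of $y_t$.

### 4.3 A control that attains the bound

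Now let $(e_k)$ be the basis of $\mathcal N$ obtained from the $\varphi_k$ by Gram–Schmidt orthonormalization. Choose $u_1,\dots,u_{k_0}\in C_c^\infty((0,\infty)\times\omega)$, and set $u_k=0$ for $k>k_0$. Let $z_k$ solve (3) with initial value $W_\kappa e_k$ and control $u_k$.

**Lemma 2.** *For all large $\bar n$, and for every $\bar n$ if all the $u_k$ vanish, there is an admissible control such that*
$$y_t=S_ty_0+\sum_k\int_0^tz_k(t-s)\,dM_s(e_k)+\mathcal R_t,\qquad\sup_t\mathbb E\|\mathcal R_t\|^2\le c\,\bar n^{1/2}. \tag{10}$$
*The $M(e_k)$ are martingales with $\mathbb E\,d\langle M(e_j),M(e_k)\rangle_t=\bar n\delta_{jk}\,dt$. If all the $u_k$ vanish, then $\mathcal R=0$.*

*Proof.* Start from a Poisson configuration of intensity $\bar n\rho$. Inside the rods, absorb each neutron at rate $\kappa$, and emit neutrons with intensity $\bar n\kappa\rho+U_t$. For $f\in\operatorname{Dom}K^2\subset C^2(\bar V)$, the process
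$$M_t(f)=y_t(f)-y_0(f)+\int_0^t\big[y_s(Kf)-\langle U_s,f\rangle\big]\,ds \tag{11}$$
is a martingale, which agrees with (1) on $\mathcal D_2$. Its predictable quadratic variation grows at the rate
$$n_t(\sigma^2f^2+2D|\nabla f|^2+\kappa f^2)+\langle\bar n\kappa\rho+U_t,f^2\rangle. \tag{12}$$

We must choose $U_t$ so that the intensity stays nonnegative and the mean density is unchanged. Let $c_0>0$ be the minimum of $\kappa\rho$ on the spatial supports of the $u_k$. For fixed $t$, consider
$$\tilde U^t_a=\sum_{k\le k_0}\int_0^au_k(t-s)\,dM_s(e_k),\qquad0\le a\le t ,$$
which is a martingale in $a$. Stop it when its supremum norm first exceeds $c_0\bar n/2$, and let $U_t$ be the final value of the stopped martingale. The $u_k$ vanish near time zero, so $U_t$ depends on the history only up to a fixed delay before $t$. The process is therefore defined step by step.

The jumps of $\tilde U^t$ are bounded independently of $\bar n$. For large $\bar n$ we thus have $|U_t|\le c_0\bar n$, and the emission intensity lies between $0$ and $2\bar n\kappa\rho$. Comparison with the subcritical system fed by the constant source $2\bar n\kappa\rho$ gives $\sup_t\mathbb E N_t^2\le c\bar n^2$.

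Optional stopping gives $\mathbb E U_t=0$. Applying (11) to each $\varphi_j$ then shows that $\mathbb E y_t=0$, so the control is admissible. The mean of (12) is $\bar nW_\kappa(f,f)$, which gives the stated covariances.

It remains to estimate the effect of stopping. Suppose the $u_k$ vanish after time $t_0$. Doob's inequality in $X\subset C(\bar V)$ shows that the event $A_t$ that $\tilde U^t$ is stopped has probability at most $c/\bar n$. The difference $\tilde U^t_t-U_t$ is the martingale increment after stopping. By (12) and Cauchy–Schwarz,
$$\mathbb E\|\tilde U^t_t-U_t\|^2\le c\,\mathbb E\Big[\mathbf 1_{A_t}\int_{(t-t_0)_+}^t(N_s+\bar n)\,ds\Big]\le c\,\bar n^{1/2}.$$

Finally, solve (11) for each $f=\varphi_j$, using $M(\varphi_j)=\sum_kW_\kappa(e_k,\varphi_j)M(e_k)$. Stochastic Fubini gives (10), with
$$\mathcal R_t=\int_0^tS_{t-s}(U_s-\tilde U^s_s)\,ds .$$
The series converges by (9), and the exponential decay of $S_t$ gives the bound on $\mathcal R_t$. ∎

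The Itô isometry and (10) give
$$\limsup_{t\to\infty}\Big(\frac{\mathbb E\,Q(y_t)}{\bar n}\Big)^{1/2}\le\Big(\sum_k\int_0^\infty Q(z_k)\,dt\Big)^{1/2}+c\,\bar n^{-1/4}. \tag{13}$$
By (9), we can choose $k_0$ so that the terms with $k>k_0$ are arbitrarily small. Then choose each of $u_1,\dots,u_{k_0}$ nearly optimal in (3). In view of (8), this proves Theorem 1(b). ∎

### 4.4 The clamped plate

Let $L_0$ be the closure of $\mathcal D$ in $L^2$. The time $\tau_\omega$ is finite by compactness, since $\rho\notin\mathcal D$. The closed form $\|Hf\|^2$ on $\mathcal D$ defines the clamped plate operator in $L_0$. Its square root $\Lambda$ satisfies
$$\operatorname{Dom}\Lambda=\mathcal D,\qquad\|\Lambda f\|=\|Hf\|,\qquad\Lambda\ge1/\tau_\omega .$$

**Lemma 3.** *Let $P$ be the inverse of the operator in $L_0$ defined by the form $\|\Lambda^{1/2}f\|^2+\|H^{1/2}f\|^2$ on $\operatorname{Dom}\Lambda^{1/2}$. Extend $P$ by zero on $L_0^\perp$. Then*
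$$\pi(\xi)=\langle\xi,P\xi\rangle ,$$
*and the optimal response is $z^*(t)=(\Lambda+H)e^{-t\Lambda}P\xi$. On $L_0$ we have $(2\Lambda)^{-1}\le P\le\Lambda^{-1}$.*

*Proof.* For $f\in\mathcal T_0$, expand the squares and integrate the cross terms in time:
$$\int_0^\infty\|{\mp f'}+Hf\|^2\,dt=\int_0^\infty\|f'+\Lambda f\|^2\,dt+\|\Lambda^{1/2}f(0)\|^2\pm\|H^{1/2}f(0)\|^2 .$$
The possible initial values are the $f_0\in\operatorname{Dom}\Lambda^{1/2}$. The integral on the right vanishes for $f(t)=e^{-t\Lambda}f_0$. The lower signs then give
$$\|H^{1/2}f_0\|\le\|\Lambda^{1/2}f_0\|, \tag{14}$$
and hence the bounds on $P$. The upper signs reduce (7) to a maximization over $f_0$, whose solution is $f_0=P\xi$. ∎

We now prove Theorem 2. In a homogeneous reactor $W_\kappa(f,f)=\langle f,(\sigma^2+2K)f\rangle$, so the basis of Section 4.3 satisfies
$$e_k=(\sigma^2+2\mu_k)^{-1/2}\varphi_k,\qquad\xi_k:=W_\kappa e_k=(\sigma^2+2\mu_k)^{1/2}\varphi_k .$$
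With $u_k=0$, the $k$th term of (10) contributes
$$\Big(1+\frac{\sigma^2}{2\mu_k}\Big)\langle\varphi_k,\varphi\rangle^2 \tag{15}$$
to $\lim_t\mathbb E\,y_t(\varphi)^2/\bar n$. Summing over all $k$ proves (5).

*Lower bound on $\mathcal F$.* For $f\in\mathcal D_2$, Itô's formula gives
$$\mathbb E\,y_T(f)^2-\mathbb E\,y_0(f)^2=\bar nT\,W(f,f)-2\int_0^T\mathbb E\,[y_t(f)\,y_t(Hf)]\,dt .$$
The left side is bounded in $T$. Dividing by $\bar nT$ and applying Cauchy–Schwarz, we obtain
$$\sigma^2\|f\|^2\le W(f,f)\le2\mathcal F\,\|f\|\,\|Hf\| .$$
Since the rods are regular, it follows that $\mathcal F\ge\sigma^2\tau_\omega/2$.

*Upper bound on $\mathcal F$.* Fix $\|\varphi\|=1$, and let $z_k^*$ be the optimal response to $\xi_k$ from Lemma 3. The map $H\Lambda^{-1}:L_0\to L^2$ is an isometry, so $\psi=(1+H\Lambda^{-1})^*\varphi$ has norm at most $2$. Put $\psi_t=\Lambda e^{-t\Lambda}\psi$ and $h_t=P\psi_t$. Then $\langle z_k^*(t),\varphi\rangle=\langle\xi_k,h_t\rangle$.

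Since $h_t$ vanishes on $\omega$, inequality (14) and the bound $P\le\Lambda^{-1}\le\tau_\omega$ give
$$\sum_k\langle z_k^*(t),\varphi\rangle^2=\sigma^2\|h_t\|^2+2\|H^{1/2}h_t\|^2\le(\sigma^2\tau_\omega+1)\langle\psi_t,P\psi_t\rangle .$$
Moreover,
$$\int_0^\infty\langle\psi_t,P\psi_t\rangle\,dt\le\int_0^\infty\langle\psi_t,\Lambda^{-1}\psi_t\rangle\,dt=\tfrac12\|\psi\|^2\le2 .$$

Choose $k_0$ large. For $k\le k_0$, use Lemma 1 to choose $u_k$ so that $z_k$ is close to $z_k^*$ in $L^2(\mathbb R_+;L^2)$. These terms contribute at most $2\sigma^2\tau_\omega+2$, up to an arbitrarily small error. By (15), the remaining terms contribute at most $1+\sigma^2/(2\mu_{k_0+1})$. These estimates, and the bound on $\mathcal R_t$ in (10), are uniform in $\varphi$. This proves the upper bound.

*Upper bound on $\tau_\omega$.* Divide $V$ into equal cubes of side between $2R$ and $4R$. If the side of $V$ is less than $2R$, use $V$ itself. Each closed cube $I$ meets $\bar\omega$, so every $f\in\mathcal D$ vanishes at a point of $I$. Since $d\le3$, the Sobolev and Poincaré inequalities give
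$$\int_If^2\le c\int_I\big(R^2|\nabla f|^2+R^4|\operatorname{Hess}f|^2\big).$$
On a reflecting cube, the cosine expansion shows that $\|\operatorname{Hess}f\|=\|\Delta f\|$ and $\|\nabla f\|^2\le\|f\|\|\Delta f\|$. Summing over the cubes therefore gives $\|f\|\le cR^2\|\Delta f\|$.

*Lower bound on $\tau_\omega$.* Take $x_0$ at distance $R$ from $\omega$, and fix a smooth bump $\beta\ge0$ supported in the unit ball. Put
$$f(x)=\sum_\gamma\beta\big((\gamma x-x_0)/R\big),$$
where $\gamma$ runs over the group generated by reflections in the faces. This function satisfies the reflecting condition. It vanishes on $\omega$, because $|\gamma x-x_0|\ge|x-x_0|$ for $x\in V$. Since $R\le\operatorname{diam}V$, only boundedly many terms overlap. Hence $\|f\|^2\ge cR^d$ and $\|\Delta f\|^2\le c'R^{d-4}$, which completes the proof. ∎

## 5. Conclusions

We have determined how far control confined to a given region can suppress the fluctuations of a critical neutron population, allowing for heterogeneity and leakage. The optimum is the sum of the least costs of removing each component of the noise. No nonlinear or history-dependent rule can improve on it at any density. In a homogeneous reactor, the time that governs clustering is set by the largest distance to a rod.

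The lower bounds also apply to controllers with limited information and purely absorbing rods. Our matching control, however, observes the whole population, modulates a source inside the rods, and is optimal only as the density grows. Theorem 2 leaves a factor of four between its leading terms, whereas Theorem 3 gives the sharp one-dimensional constant. Energy dependence, delayed neutrons and imperfect detectors remain to be included.

## Appendix. Analysis of one-dimensional domains

We prove Theorem 3. Put $p_\ell=\sum_k\pi_{Q_\ell}(\varphi_k)$. By (8),
$$J_*(Q_\ell)=\sum_k(\sigma^2+2\mu_k)\,\pi_{Q_\ell}(\varphi_k).$$
Taking $u=0$ in (3) shows that $2\mu_k\pi_{Q_\ell}(\varphi_k)\le Q_\ell(\varphi_k)$. Also,
$$\sum_kQ_\ell(\varphi_k)=\sum_{j\ge0}\Big(1+\frac{\pi^2\ell^2j^2}{|V|^2}\Big)^{-2}\le1+\frac{|V|}{4\ell}.$$
This proves the two inequalities in the theorem.

As $\ell\downarrow0$, we have $Q_\ell^*(F)=\|(1-\ell^2\Delta)F\|^2\downarrow\|F\|^2$ for $F\in X$. Intervals are regular, so $\mathcal T$ is dense in $\mathcal T_0$. Lemmas 1 and 3 and monotone convergence give $p_\ell\uparrow\operatorname{Tr}P$.

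Functions in $\mathcal D$ vanish with their derivative at the edges of the rods, so $P$ is a direct sum over the gaps. An inner gap splits further into even and odd functions. By scaling, it suffices to compute the trace $c_\pm$ for $D=1$ on $(0,1)$, with a rod beginning at $x=1$. The condition at $x=0$ is Neumann for $c_+$ and Dirichlet for $c_-$. An end gap then contributes $c_+b^2/D$, and an inner gap contributes $(c_++c_-)(b/2)^2/D$. Lemmas 1 and 3 apply to both reduced problems, since their proofs need only $H\ge0$ and $K>0$.

For $\xi\in L^2(0,1)$, the number $\pi(\xi)$ equals the infimum of $\int_0^\infty\!\int_0^1z^2$ over solutions of the heat equation with initial value $\xi$ and boundary value $z(\cdot,1)=\eta\in L^2(\mathbb R_+)$. Indeed, every solution of (3) restricts to such a $z$, so this infimum is at most $\pi(\xi)$. Conversely, every such $z$ satisfies
$$\int\langle z,-f'+Hf\rangle\,dt=\langle\xi,f(0)\rangle\qquad(f\in\mathcal T_0),$$
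because $f$ and $\partial_xf$ vanish at $x=1$. Lemma 1 then gives the reverse inequality.

Take $\xi=Y$, a normalized eigenfunction with $-Y''=\alpha Y$ and $Y(1)=0$. The eigenvalues are
$$\mathcal S_+=\{(k-\tfrac12)^2\pi^2:k\ge1\},\qquad\mathcal S_-=\{k^2\pi^2:k\ge1\},$$
and $Y'(1)^2=2\alpha$. The Laplace transform of $z$ is
$$\hat z(s)=\frac Y{s+\alpha}+\hat\eta(s)E_s,\qquad E_s(x)=\frac{\cosh(\sqrt s\,x)}{\cosh\sqrt s}\quad\text{or}\quad\frac{\sinh(\sqrt s\,x)}{\sinh\sqrt s}.$$
Direct integration gives $\int_0^1YE_s=-Y'(1)/(s+\alpha)$ and
$$\Phi_\pm(\nu):=\|E_{i\nu}\|^2=\frac{\sinh r\pm\sin r}{r\,(\cosh r\pm\cos r)},\qquad r=\sqrt{2|\nu|}. \tag{A.1}$$

The function $\Phi_\pm$ is bounded above and below by multiples of $(1+|\nu|)^{-1/2}$. Let $O(s)$ be the outer function in $\operatorname{Re}s>0$ with $|O(i\nu)|^2=\Phi_\pm(\nu)$, positive on the real axis. Then $|O(s)|$ is comparable to $|1+s|^{-1/4}$. By Beurling's theorem [23], multiplication by a bounded outer function has dense range in the Hardy space. Thus $w=\hat\eta\,O$ runs over a dense subspace of that space.

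Put $G(s)=-Y'(1)/[(s+\alpha)O(s)]$, which is bounded and analytic in the right half-plane. Plancherel's theorem and Cauchy's formula give
$$\int_0^\infty\!\!\int_0^1z^2=\frac1{2\alpha}+\int_{\mathbb R}|w(i\nu)|^2\frac{d\nu}{2\pi}+2\,w(\alpha)G(\alpha).$$
Evaluation at $\alpha$ has norm $(2\alpha)^{-1/2}$ on the Hardy space. Minimizing over $w$ therefore yields
$$\pi(Y)=\frac{1-\theta_\pm(\alpha)}{2\alpha},\qquad\theta_\pm(\alpha)=G(\alpha)^2=\frac1{2\alpha\,O(\alpha)^2}.$$
The Poisson formula for $\log|O|$ makes this explicit:
$$\theta_\pm(\alpha)=\frac1{2\alpha}\exp\Big(-\frac{2\alpha}\pi\int_0^\infty\frac{\log\Phi_\pm(\nu)}{\alpha^2+\nu^2}\,d\nu\Big). \tag{A.2}$$
Summing over the eigenfunctions completes the proof, with
$$c_\pm=\sum_{\alpha\in\mathcal S_\pm}\frac{1-\theta_\pm(\alpha)}{2\alpha}. \tag{A.3}$$

The first two values of $\theta_+$ are about $0.42$ and $0.15$, and those of $\theta_-$ are about $0.26$ and $0.12$. Later values are close to $(2\alpha)^{-1/2}$. This gives the rounded constants in Theorem 3.

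For passive rods of increasing strength, $\operatorname{Tr}(2K)^{-1}$ decreases to its value with Dirichlet conditions on the rods. This amounts to setting $\theta_\pm=0$ in (A.3), which gives $1/4$ and $1/12$.
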